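\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cry}{\mathrm{cr}}
\newcommand{\ov}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\bil}[1]{\langle #1\rangle}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\fac}{fac}
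\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[Crystal graphs and generalized preprojective algebras]
{Crystal graphs and generalized preprojective algebras:
A short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem stated by Gei{\ss}, Leclerc and Schr\"oer identifies the crystal
$B(-\infty)$ with the set of maximal irreducible components of the varieties
of $E$-filtered modules over a generalized preprojective algebra.
We show that this statement is false in type $A_3$.
It becomes true when $E$-filtered modules are replaced by crystal modules.
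We give a short proof of the corrected theorem, valid for every symmetrizable
Cartan matrix, every symmetrizer and every algebraically closed field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm


\section{Introduction and main results}

\subsection{Introduction}
To a symmetric Kac-Moody algebra Lusztig \cite{L1} attached varieties of
nilpotent modules over a preprojective algebra.
Their irreducible components index the semicanonical basis \cite{L2}, and
Kashiwara and Saito \cite{KS} turned them into a model of the crystal
$B(-\infty)$.
In the symmetrizable case there are models based on folding \cite{Sa} and on
species \cite{NT}.

Gei{\ss}, Leclerc and Schr\"oer use the generalized preprojective algebras
$\Pi(C,D)$ of \cite{GLS1} instead.
Their main theorem \cite[Theorem~1.2]{GLS2} says that $B(-\infty)$ is the set
of components of maximal dimension of the varieties of $E$-filtered modules.
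On the way they assert that these are exactly the components whose generic
module is a \emph{crystal module} \cite[Proposition~4.4]{GLS2}.
This description is still in use, see for example \cite{HJV}.

We give a short proof of the theorem for crystal modules.
We do not prove the version with components of maximal dimension, because it is
false: there are maximal components whose generic module is not a crystal
module.

\subsection{Main results}
Let $K$ be an algebraically closed field, $C \in M_n(\Z)$ a symmetrizable
generalized Cartan matrix, $D$ a symmetrizer of $C$, and $\Pi = \Pi(C,D)$.
For $\br \in \N^n$ we have varieties
$$
\Pi(\br)^\cry \subseteq \Pi(\br) \subseteq \rep(\Pi,\br)
$$
of crystal, $E$-filtered and locally free modules of rank $\br$.
They are acted on by a group $G(\br)$.
(The definitions are in Section~\ref{sec:recall}.)
Put
$$
h(\br) := \dim G(\br) - q_{DC}(\br).
$$
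An irreducible component of $\Pi(\br)$ is \emph{maximal} if it has dimension
$h(\br)$.
It is a \emph{crystal component} if its generic module is a crystal module.

Let $\cB_\br$ be the set of irreducible components of the closure of
$\Pi(\br)^\cry$, and let $\cB := \bigsqcup_\br \cB_\br$.
Our main result is the corrected form of \cite[Theorem~1.2]{GLS2}.

\begin{Thm}\label{thm:main}
For all $K$, $C$ and $D$ the following hold:
\begin{itemize}
\item[(i)]
Each $Z \in \cB_\br$ has dimension $h(\br)$, and its generic module is a
crystal module.
\item[(ii)]
We have isomorphisms of crystals
$$
(\cB,\wt,\te_i,\tf_i,\vph_i,\vep_i) \cong
(\cB,\wt,\te_i^*,\tf_i^*,\vph_i^*,\vep_i^*) \cong B(-\infty).
$$
\end{itemize}
\end{Thm}

The operators are those of \cite{GLS2}:
$\te_i$ and $\te_i^*$ form generic extensions with $E_i$ as a submodule and as
a factor module, respectively.
If $D$ is the identity matrix, every nilpotent module is a crystal module, and
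we recover the theorem of Kashiwara and Saito.

The next two results compare $\cB$ with the set of maximal components.

\begin{Thm}\label{thm:dim}
If $K$ has characteristic $0$, then $\dim \Pi(\br) \le h(\br)$.
Hence $Z \mapsto Z \cap \Pi(\br)$ is a bijection from $\cB_\br$ to the set of
crystal components of $\Pi(\br)$, and these components are maximal.
\end{Thm}

\begin{Thm}\label{thm:counter}
Let $K$ have characteristic $0$, let $C$ be of type $A_3$, and let
$D = \diag(2,2,2)$.
For some $\br$ the variety $\Pi(\br)$ has a maximal component which is not a
crystal component.
It has more maximal components than $B(-\infty)$ has elements of weight $\br$.
\end{Thm}

The same then happens for every pair $(C,D)$ containing this one as a full
subdiagram.
One example is type $B_4$ with its minimal symmetrizer $\diag(2,2,2,1)$.
So some correction is unavoidable.
Wherever \cite[Proposition~4.4]{GLS2} does hold, Theorem~\ref{thm:main} is the
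statement made there.

In positive characteristic we leave open whether $\dim \Pi(\br) \le h(\br)$, and
whether the elements of $\cB_\br$ are components of the closure of $\Pi(\br)$.
The proof of this bound in \cite{GLS2} has a gap
(Section~\ref{subsec:remarks}).
Theorem~\ref{thm:main} does not depend on the bound.

For $K = \C$ let $\wti{\mathcal M}(\Pi)$ be the convolution algebra generated by
the characteristic functions $1_{E_i}$, and let $\rho_Z(f)$ be the generic value
of a function $f$ on $Z$.
The corrected form of \cite[Theorem~1.3]{GLS2} follows quickly.

\begin{Thm}\label{thm:semican}
Let $K = \C$.
For each $Z \in \cB_\br$ there is some $f_Z \in \wti{\mathcal M}(\Pi)_\br$ with
$\rho_Y(f_Z) = \delta_{Y,Z}$ for all $Y \in \cB_\br$.
\end{Thm}

The proof of Theorem~\ref{thm:main} starts from the zero module and builds the
components by generic extensions.
Three lemmas of linear algebra and one induction show that both kinds of
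extensions produce the same components, and they also give the crystal
structure.
The only other input is Kashiwara and Saito's combinatorial characterization of
$B(-\infty)$.
In contrast to \cite{GLS2}, we need no stratification by partitions, no
Grassmannians of non-free submodules, no Hom-Ext formula and no dimension bound.

Several ingredients have a history.
Lemma~\ref{lem:one} is the easy case of Lusztig's bundle construction \cite{L1}.
For $D$ the identity, the formulas in Corollary~\ref{cor:rule} go back to
\cite[Section~5.3]{KS}.
Crystal operators are described by generic extensions in \cite{NT}, and more
generally in \cite{AL,Kl}.
Theorem~\ref{thm:dim} is proved by Lusztig's isotropy argument \cite{L1}, which
was carried out for $\Pi$ over $\C$ in \cite{HJV}.
Theorem~\ref{thm:semican} is proved as in \cite{L2,GLS2}.
The counterexample was suggested by the elementary equivalences of matrices in
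\cite{W}. We are not aware of an earlier counterexample.

\subsection{}
Section~\ref{sec:recall} collects the definitions.
Sections~\ref{sec:ext}, \ref{sec:comp} and \ref{sec:crystal} contain the proof of
Theorem~\ref{thm:main}.
Theorem~\ref{thm:dim} is proved in Section~\ref{subsec:dim}, and
Theorem~\ref{thm:semican} in Section~\ref{sec:semican}.
The counterexample is in Section~\ref{sec:example}.

\subsection{Notation}
All modules are finite-dimensional, and $\dim$ is taken over $K$.
We write $I = \{1,\ldots,n\}$, and $\alpha_1,\ldots,\alpha_n$ is the standard basis
of $\Z^n$.
Numbers of results in \cite{GLS2} refer to the arXiv version.


\section{Generalized preprojective algebras}\label{sec:recall}

\subsection{Modules}
Let $C = (c_{ij})$ and $D = \diag(c_1,\ldots,c_n)$.
Set $\bil{\alpha_j,\alpha_i} := c_{ij}$, $(\alpha_i,\alpha_j) := c_ic_{ij}$ and
$q_{DC}(\br) := (\br,\br)/2$.
Let $H_i := K[t_i]/(t_i^{c_i})$.
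For $c_{ij} < 0$ put
$$
g_{ij} := \gcd(|c_{ij}|,|c_{ji}|), \qquad f_{ij} := |c_{ij}|/g_{ij}, \qquad
R_{ij} := K[s]/(s^{\gcd(c_i,c_j)}),
$$
and choose signs $\sgn(i,j) = -\sgn(j,i)$.
We embed $R_{ij} = R_{ji}$ into $H_i$ by $s \mapsto t_i^{f_{ji}}$.
Then $H_i$ is free of rank $f_{ji}$ over $R_{ij}$.

Consider $H_i$-modules $M_i$ together with $R_{ij}$-linear maps
$x_{ij}^{(g)} \colon M_j \to M_i$ for $c_{ij} < 0$ and $1 \le g \le g_{ij}$.
Let $\wti{M}_i := \bigoplus_{j,g} H_i \otimes_{R_{ij}} M_j$, and define
$$
M_{i,\inn} \colon \wti{M}_i \to M_i, \qquad
M_{i,\out} \colon M_i \to \wti{M}_i
$$
by their $(j,g)$-components
$$
a \otimes m \mapsto \sgn(i,j)\, a\, x_{ij}^{(g)} m, \qquad
m \mapsto \sum_{f=0}^{f_{ji}-1} t_i^f \otimes x_{ji}^{(g)} t_i^{f_{ji}-1-f} m.
$$
Giving the maps that end (resp. start) at $i$ amounts to giving an arbitrary
$H_i$-linear map $M_{i,\inn}$ (resp. $M_{i,\out}$).
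These data form a \emph{$\Pi$-module} if $M_{i,\inn}M_{i,\out} = 0$ for all $i$,
see \cite[Section~5]{GLS1}.

The module $M$ is \emph{locally free} of rank $\br$ if $M_i \cong H_i^{r_i}$ for all
$i$. In this case $\wti{M}_i$ is free of rank $2r_i - \bil{\br,\alpha_i}$.
We often use that free $H_i$-modules are both projective and injective.

Let $E_i$ be the locally free module of rank $\alpha_i$.
A module is \emph{$E$-filtered} if it is an iterated extension of modules $E_i$.
The largest submodule and the largest factor module of $M$ supported at $i$ are
$$
\sub_i(M) := \Ker M_{i,\out}, \qquad \fac_i(M) := \Cok M_{i,\inn}.
$$
Put $C_i(M) := M/\sub_i(M)$ and $K_i(M) := \Ker(M \to \fac_i(M))$.
Following \cite{GLS2}, an $E$-filtered module $M$ is a \emph{crystal module} if all
$\sub_i(M)$ and $\fac_i(M)$ are free over $H_i$, and all those $C_i(M)$ and $K_i(M)$
which are smaller than $M$ are crystal modules.

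\subsection{Representation varieties}
Fix $M_i = H_i^{r_i}$.
Let $\ov{H}(\br)$ be the vector space of all tuples $(x_{ij}^{(g)})$, and let
$\rep(\Pi,\br)$ be the closed subset of $\Pi$-modules.
The connected group $G(\br) := \prod_i \GL_{r_i}(H_i)$ acts by conjugation, and
$$
h(\br) = \sum_{i<j} c_i|c_{ij}|r_ir_j = \tfrac12 \dim \ov{H}(\br).
$$
(The introduction of \cite{GLS2} lets the $t_i$ vary too.
This does not change the set of components, and it changes their dimensions and
that of the group by the same amount.)

Replacing each $M_i$ by its $K$-dual and $x_{ij}^{(g)}$ by the transpose of
$x_{ji}^{(g)}$ defines an exact duality on $\Pi$-modules.
It fixes each $E_i$, exchanges $\sub_i$ and $\fac_i$, and acts on each
$\rep(\Pi,\br)$. Thus every statement below has a dual.


\section{Generic extensions}\label{sec:ext}

\subsection{The operators $\te_i$ and $\te_i^*$}
A \emph{family} of weight $\wt(Z) = \br$ is an irreducible closed $G(\br)$-stable
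subset $Z$ of $\rep(\Pi,\br)$.
We write $M \in Z$ if $M$ is isomorphic to a point of $Z$.
\emph{Generic} means: in some dense open subset.
Let
$$
\vph_i(Z) := \min_{M \in Z} \frac{\dim \sub_i(M)}{c_i}, \qquad
\vph_i^*(Z) := \min_{M \in Z} \frac{\dim \fac_i(M)}{c_i}.
$$
These minima are attained on open subsets.
Put $\vep_i(Z) := \vph_i(Z) - \bil{\wt(Z),\alpha_i}$, and define $\vep_i^*$ likewise.

An irreducible locally closed subset $Y \subseteq \rep(\Pi,\br)$ generates the family
$[Y] := \ov{G(\br)Y}$.
By Chevalley's theorem, the generic module in $[Y]$ is isomorphic to a point of $Y$.

Let $N \in \rep(\Pi,\br)$.
Up to isomorphism, the middle terms of the exact sequences
$0 \to N \to M \to E_i^p \to 0$ are given by $M_i = N_i \oplus H_i^p$ and
\begin{equation}\label{eq:ext}
M_{i,\inn} = \binom{N_{i,\inn}}{0}, \qquad M_{i,\out} = (N_{i,\out},u), \qquad
u \in \Hom_{H_i}(H_i^p,\Ker N_{i,\inn}).
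\end{equation}
The relations at the other vertices impose nothing on $u$, since the paths
$j \to i \to j$ act as they do in $N$.
Note that
\begin{equation}\label{eq:facsub}
\fac_i(M) \cong \fac_i(N) \oplus H_i^p, \qquad
\sub_j(M) = \sub_j(N) \quad (j \ne i).
\end{equation}

Suppose that $\dim \fac_i$ is constant on $Y$.
Then the modules \eqref{eq:ext} with $N \in Y$ form a vector bundle $V_i^p(Y)$ over
$Y$, of rank $p \dim \Ker N_{i,\inn}$. In particular $V_i^p(Y)$ is irreducible.
For a family $Z$ let $Z^i$ be the open subset where $\dim \fac_i$ is minimal, and
define
$$
\te_i^*(Z) := [V_i^1(Z^i)].
$$
For $Y$ as above we have
\begin{equation}\label{eq:compute}
(\te_i^*)^p[Y] = [V_i^p(Y)].
\end{equation}
Indeed, $G(\br)Y$ is a dense subset of $[Y]^i$, so its preimage in $V_i^1([Y]^i)$ is
dense. This settles $p=1$, and then we use $V_i^{p+1}(Y) = V_i^1(V_i^p(Y))$.
From \eqref{eq:facsub} we get
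\begin{equation}\label{eq:phi}
\vph_i^*(\te_i^*Z) = \vph_i^*(Z)+1, \qquad
\vph_j(\te_i^*Z) = \vph_j(Z) \quad (j \ne i).
\end{equation}

Dually, if $\dim \sub_i$ is constant on $Y$, the extensions
$0 \to E_i^q \to M \to N \to 0$ with $N \in Y$ give a vector bundle $W_i^q(Y)$.
This defines $\te_i(Z)$.

\subsection{Extensions on one side}

\begin{Lem}\label{lem:one}
Let $Z'$ be a family of weight $\br$ with $\vph_i^*(Z') = 0$, and let
$Z = (\te_i^*)^pZ'$.
\begin{itemize}
\item[(a)]
Let $O \subseteq Z'$ be dense and open.
For generic $M \in Z$ we have $\fac_i(M) \cong E_i^p$, and $K_i(M)$ is isomorphic to
a point of $O$. In particular, $Z$ determines $p$ and $Z'$.
\item[(b)]
If $\fac_i(M) \cong E_i^p$ and $K_i(M) \in Z'$, then $M \in Z$.
\item[(c)]
$\dim Z - \dim Z' = h(\br+p\alpha_i) - h(\br)$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $V := V_i^p((Z')^i)$.
For $M \in V$ lying over $N$ we have $\Ima M_{i,\inn} = N_i$, so $K_i(M) = N$.
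Together with \eqref{eq:compute} for $Y = O \cap (Z')^i$ this gives (a).
In (b) we have $\fac_i(K_i(M)) = 0$, so $M$ is isomorphic to a point of $V$.

An element of $G(\br+p\alpha_i)$ moves a given point of $V$ into $V$ if and only if
it stabilizes $N_i$. This stabilizer has codimension $c_ipr_i$.
Looking at the fibres of $G(\br+p\alpha_i) \times V \to Z$ we find
$$
\dim Z = \dim V + c_ipr_i = \dim Z' + p(\dim \wti{N}_i - c_ir_i) + c_ipr_i.
$$
Since $p\dim \wti{N}_i = h(\br+p\alpha_i) - h(\br)$, this proves (c).
\end{proof}

\subsection{Extensions on both sides}

\begin{Lem}\label{lem:ij}
For $i \ne j$ and every family $Z$ we have $\te_i^*\te_jZ = \te_j\te_i^*Z$.
\end{Lem}

\begin{proof}
Let $Y \subseteq Z$ be the open subset where $\dim\fac_i$ and $\dim\sub_j$ are minimal.
By \eqref{eq:facsub} and its dual, $V_i^1(W_j^1(Y))$ and $W_j^1(V_i^1(Y))$ are defined.
Each of them consists of the module structures on $E_j \oplus N \oplus E_i$ for which
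$E_j$ and $E_j \oplus N$ are submodules and the middle factor $N$ lies in $Y$.
Now apply \eqref{eq:compute} and its dual.
\end{proof}

\begin{Lem}\label{lem:ii}
Let $Z_0$ be a family with $\vph_i(Z_0) = \vph_i^*(Z_0) = 0$.
Put $m := -\bil{\wt(Z_0),\alpha_i}$ and $Z(p,q) := (\te_i^*)^p\te_i^{\,q}Z_0$.
\begin{itemize}
\item[(a)]
$\vph_i^*(\te_i^{\,q}Z_0) = 0$ if and only if $q \le m$.
\item[(b)]
If $p+q \le m$, then $Z(p,q) = \te_i^{\,q}(\te_i^*)^pZ_0$.
\item[(c)]
If $p+q = m$, then $\te_i^{\,a}Z(p,q) = (\te_i^*)^aZ(p,q)$ for all $a \ge 0$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $O \subseteq Z_0$ be the open subset where $N_{i,\inn}$ is surjective and
$N_{i,\out}$ is injective.
For $N \in O$ the $H_i$-module $T := \Ker N_{i,\inn}/\Ima N_{i,\out}$ is free of rank $m$.
Extending $N$ by a submodule $E_i^q$ and a factor module $E_i^p$, in either order,
gives the modules $M$ with $M_i = N_i \oplus H_i^q \oplus H_i^p$ and
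$$
M_{i,\inn} = \begin{pmatrix} N_{i,\inn} \\ v \\ 0 \end{pmatrix}, \qquad
M_{i,\out} = (N_{i,\out},0,u),
$$
where $N_{i,\inn}u = 0$, $vN_{i,\out} = 0$ and $vu = 0$.
The first two equations say that $u$ and $v$ induce maps
$$
H_i^p \xrightarrow{\ \bar u\ } T \xrightarrow{\ \bar v\ } H_i^q,
$$
and the third says that $\bar v\bar u = 0$.
Every such pair $(\bar u,\bar v)$ occurs, as $H_i$ is projective and injective.

(a): For $p=0$ we have $\fac_i(M) \cong \Cok \bar v$.
This can vanish if and only if $q \le m$.

(b): Let $Y$ be the set of all $M$ as above with $\bar u$ injective and $\bar v$
surjective.
The condition on $\bar v$ defines a non-empty open subset $Y'$ of $W_i^q(O)$, on which
$\fac_i$ vanishes.
The set $Y$ is open in $V_i^p(Y')$.
It is non-empty, because $\Ker \bar v$ is free of rank $m-q \ge p$.
Hence $[Y] = Z(p,q)$.
Choosing first $u$ and then $v$, we get in the same way
$[Y] = \te_i^{\,q}(\te_i^*)^pZ_0$.

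(c): For $M \in Y$ we have $\fac_i(M) \cong E_i^p$, $\sub_i(M) \cong E_i^q$ and
$$
\Ker M_{i,\inn}/\Ima M_{i,\out} \cong \Ker \bar v/\Ima \bar u = 0.
$$
So every map $H_i^a \to \Ker M_{i,\inn}$ is of the form $M_{i,\out}w$.
The corresponding extension \eqref{eq:ext} of $M$ splits, with the graph of $-w$ as a
complement. Dually, the extensions on the other side split.
Thus both families in (c) are generated by the modules $M \oplus E_i^a$ with $M \in Y$.
\end{proof}

\begin{Cor}\label{cor:rule}
Let $Z' = \te_i^{\,q}Z_0$ with $\vph_i(Z_0) = 0$ and $\vph_i^*(Z') = 0$, and let
$Z = (\te_i^*)^pZ'$. Then
$$
\vph_i(Z) = \max\{ \vph_i(Z'),\ p + \bil{\wt(Z'),\alpha_i} \}.
$$
If $\vep_i(Z') > p$, then $\te_iZ = (\te_i^*)^p\te_iZ'$ and $\vph_i^*(\te_iZ') = 0$.
If $\vep_i(Z') \le p$, then $\te_iZ = (\te_i^*)^{p+1}Z'$.
\end{Cor}

\begin{proof}
If $N$ is a factor module of $M$, then $\fac_i(N)$ is a factor module of $\fac_i(M)$.
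So $\vph_i^*(Z_0) = 0$, and Lemma~\ref{lem:ii} applies with $q \le m$.
We have
$$
\vph_i(Z') = q, \qquad \bil{\wt(Z'),\alpha_i} = 2q-m, \qquad \vep_i(Z') = m-q.
$$
By the dual of (a), $\vph_i$ vanishes on $(\te_i^*)^kZ_0$ for $k \le m$.

If $p+q < m$, then (b) gives $\vph_i(Z) = q$ and $\te_iZ = Z(p,q+1)$, and (a) gives
$\vph_i^*(\te_iZ') = 0$.
Otherwise put $a := p+q-m \ge 0$. By (c) and (b),
$$
Z = (\te_i^*)^aZ(m-q,q) = \te_i^{\,a}Z(m-q,q) = \te_i^{\,a+q}(\te_i^*)^{m-q}Z_0.
$$
Hence $\vph_i(Z) = a+q = p+2q-m$, and (c) for $a+1$ gives $\te_iZ = \te_i^*Z$.
\end{proof}


\section{Crystal modules and irreducible components}\label{sec:comp}

\subsection{Components of the varieties of crystal modules}
Let $\cA$ (resp. $\cA^*$) be the set of families obtained from the zero module by
repeatedly applying the $\te_j$ (resp. the $\te_j^*$).
The \emph{height} of a family of weight $\br$ is $r_1+\cdots+r_n$.
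By \eqref{eq:compute} and its dual, the generic module in each of these families is
$E$-filtered.
A non-zero $E$-filtered module has a factor module $E_i$, and the condition
$\fac_i \ne 0$ is closed. By irreducibility,
\begin{equation}\label{eq:top}
\text{every $Z \in \cA$ of positive height has $\vph_i^*(Z) > 0$ for some $i$.}
\end{equation}

\begin{Prop}\label{prop:loop}
We have $\cA = \cA^*$. For each $Z \in \cA$ and $i \in I$ the following hold:
\begin{itemize}
\item[(a)]
$Z = (\te_i^*)^pZ'$ for some $p \ge 0$ and $Z' \in \cA$ with $\vph_i^*(Z') = 0$.
\item[(b)]
$Z = \te_i^{\,q}Z''$ for some $q \ge 0$ and $Z'' \in \cA$ with $\vph_i(Z'') = 0$.
\end{itemize}
\end{Prop}

\begin{proof}
We prove all claims together by induction on the height. Height $0$ is trivial.
Let $Z = \te_jZ_1$ with $Z_1 \in \cA$, and let $i \in I$.
By induction $Z_1 = (\te_i^*)^pZ_1'$ with $Z_1' \in \cA$ and $\vph_i^*(Z_1') = 0$.

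If $j \ne i$, then $Z = (\te_i^*)^p\te_jZ_1'$ by Lemma~\ref{lem:ij}, and
$\vph_i^*(\te_jZ_1') = 0$ by the dual of \eqref{eq:phi}.
If $j = i$, then (b) for $Z_1'$ allows us to apply Corollary~\ref{cor:rule}.
It says that either $Z = (\te_i^*)^p\te_iZ_1'$ with $\vph_i^*(\te_iZ_1') = 0$, or
$Z = (\te_i^*)^{p+1}Z_1'$. In all cases (a) holds for $Z$.

Now choose $i$ as in \eqref{eq:top}.
The family $Z'$ in (a) then has smaller height than $Z$, so $Z' \in \cA^*$, and
therefore $Z \in \cA^*$.
Dually, each element of $\cA^*$ of the given height satisfies (b) and lies in $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We show by induction on the height that $\cB = \cA$.
Let $Z \in \cA$ have weight $\br \ne 0$.
By \eqref{eq:top}, Proposition~\ref{prop:loop}(a) and Lemma~\ref{lem:one}(c) we have
$\dim Z = h(\br)$.
Let $M \in Z$ be generic.
By Proposition~\ref{prop:loop}(a), Lemma~\ref{lem:one}(a) and induction, each
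$\fac_i(M)$ is free, and $K_i(M)$ is either $M$ or a crystal module.
The dual statement holds too, so $M$ is a crystal module.

Conversely, let $M \ne 0$ be any crystal module.
For some $i$ we have $\fac_i(M) \cong E_i^p$ with $p > 0$.
By induction $K_i(M) \in Z'$ for some $Z' \in \cA$.
Since $\fac_i(K_i(M)) = 0$, we have $\vph_i^*(Z') = 0$.
By Lemma~\ref{lem:one}(b), $M$ lies in $(\te_i^*)^pZ' \in \cA^* = \cA$.

So the closure of $\Pi(\br)^\cry$ is the union of the finitely many $Z \in \cA$ of weight
$\br$. They are irreducible, closed and of equal dimension, hence they are its
irreducible components.
\end{proof}

\subsection{The dimension bound}\label{subsec:dim}
This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
For an endomorphism of a free module over $A = K[s]/(s^k)$, let $\Tr_A$ be the
coefficient of $s^{k-1}$ in its trace. Then
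$$
\omega(x,y) := \sum_{i,j,g} \sgn(i,j) \Tr_{R_{ij}}\bigl(x_{ij}^{(g)}y_{ji}^{(g)}\bigr)
$$
is a symplectic form on $\ov{H}(\br)$.
For an $R_{ij}$-linear endomorphism $\beta$ of $H_i^{r_i}$ we have
$$
\Tr_{R_{ij}}(\beta) =
\Tr_{H_i}\Bigl(\sum_{f=0}^{f_{ji}-1} t_i^f \beta\, t_i^{f_{ji}-1-f}\Bigr),
$$
as one sees from the $R_{ij}$-basis $1,t_i,\ldots,t_i^{f_{ji}-1}$ of $H_i$.
For $\xi = (\xi_i)$ in the Lie algebra $\mathfrak{g}$ of $G(\br)$ this gives
$$
\omega([\xi,x],y) = \sum_i
\Tr_{H_i}\bigl(\xi_i(x_{i,\inn}y_{i,\out} + y_{i,\inn}x_{i,\out})\bigr).
$$
The right hand side vanishes if $y$ is tangent to $\rep(\Pi,\br)$ at $x$.

The set $\Pi(\br)$ is a finite union of sets $G(\br)Y$, where $Y$ is an irreducible
variety of modules preserving a fixed coordinate flag with factors $E_i$.
The tuples preserving this flag are strictly triangular, so they form a subspace on
which $\omega$ vanishes.
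By generic smoothness, the tangent space of $[Y]$ at a generic $x \in Y$ is
$[\mathfrak{g},x] + T_xY$.
We have just shown that this space is isotropic.
Thus $\dim [Y] \le \frac12\dim \ov{H}(\br) = h(\br)$.
The remaining claims follow from Theorem~\ref{thm:main}(i).
\end{proof}


\section{The crystal graph}\label{sec:crystal}

\subsection{A characterization of $B(-\infty)$}
We use crystals as in \cite[Section~3]{KS}.
The crystal $B(-\infty)$ arises from $B(\infty)$ by negating the weights and exchanging
$\te_i$ with $\tf_i$ and $\vep_i$ with $\vph_i$.
With this convention, the tensor product $B \otimes B_i$ of a crystal $B$ with the $i$-th
elementary crystal is the set $B \times \Z$ with the following structure.
We have $\wt(b,p) = \wt(b)+p\alpha_i$.
For $j \ne i$ we have $\vph_j(b,p) = \vph_j(b)$, and $\te_j$, $\tf_j$ act on $b$. Finally
$$
\vph_i(b,p) = \max\{ \vph_i(b),\ p+\bil{\wt(b),\alpha_i} \},
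$$
$$
\te_i(b,p) = \begin{cases} (\te_ib,p) & \text{if } \vep_i(b) > p, \\
(b,p+1) & \text{otherwise,} \end{cases}
\qquad
\tf_i(b,p) = \begin{cases} (\tf_ib,p) & \text{if } \vep_i(b) \ge p, \\
(b,p-1) & \text{otherwise,} \end{cases}
$$
where $(\varnothing,p) = \varnothing$.
A \emph{strict embedding} is an injective map which preserves $\wt$, $\vph_j$, $\vep_j$
and commutes with all $\te_j$ and $\tf_j$.
The following criterion holds for every symmetrizable $C$.

\begin{Prop}[{\cite[Proposition~3.2.3]{KS}}]\label{prop:KS}
Let $B$ be a crystal with weights in $\N^n$ and with integer valued $\vph_i$.
Suppose that $B$ has exactly one element $b_-$ of weight $0$, and that $\vph_i(b_-) = 0$
for all $i$.
Suppose that there are strict embeddings $\Psi_i \colon B \to B \otimes B_i$ $(i \in I)$
with image in $B \times \N$, such that each $b \ne b_-$ satisfies
$\Psi_i(b) \notin B \times \{0\}$ for some $i$. Then $B \cong B(-\infty)$.
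\end{Prop}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
By Lemma~\ref{lem:one}(a) and its dual, the presentations
$$
Z = (\te_i^*)^pZ' = \te_i^{\,q}Z''
$$
of $Z \in \cB$ in Proposition~\ref{prop:loop} are unique, with $p = \vph_i^*(Z)$ and
$q = \vph_i(Z)$.
Put $\tf_iZ := \te_i^{\,q-1}Z''$ if $q > 0$, and $\tf_iZ := \varnothing$ if $q = 0$.
This makes $\cB$ a crystal. The operators $\tf_i^*$ are defined dually.

The map $\Psi_i(Z) := (Z',p)$ is injective and preserves weights.
By \eqref{eq:phi} and its dual, Lemma~\ref{lem:ij} and Corollary~\ref{cor:rule}, it
preserves all $\vph_j$ and commutes with all $\te_j$.
It follows that $\tf_j\Psi_i(Z) = \Psi_i(\tf_jZ)$ whenever $\vph_j(Z) > 0$.
Suppose that $\vph_j(Z) = 0$.
Then $\vph_j(Z') = 0$, and for $j = i$ the formula for $\vph_i(Z)$ also gives
$\vep_i(Z') \ge p$. Hence $\tf_j\Psi_i(Z) = \varnothing$.

So $\Psi_i$ is a strict embedding.
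By \eqref{eq:top} and Proposition~\ref{prop:KS} we get $\cB \cong B(-\infty)$.
The duality maps $\cA$ onto $\cA^*$ and exchanges the two crystal structures, which
gives the other isomorphism. \qed


\section{Semicanonical functions}\label{sec:semican}

Let $K = \C$.
The convolution $(f*g)(M)$ is the integral of $f(U)g(M/U)$ over the submodules $U$ of $M$
with respect to the Euler characteristic.
The complete flags of free submodules of $H_i^p$ form a variety which maps to the flag
variety of $\C^p$ with affine spaces as fibres.
Hence $1_{E_i^p} = (1_{E_i})^p/p!$ lies in $\wti{\mathcal M}(\Pi)$.

\begin{proof}[Proof of Theorem~\ref{thm:semican}]
We use induction on the height, starting with the unit in height $0$.
By \eqref{eq:top} it is enough to fix $i$ and to treat those $Z \in \cB_\br$ with
$p := \vph_i^*(Z) > 0$. We do this by descending induction on $p \le r_i$.

Write $Z = (\te_i^*)^pZ'$, and let $g := f_{Z'} * 1_{E_i^p}$.
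Let $M$ be generic in some $Y \in \cB_\br$.
If $\vph_i^*(Y) < p$, then $M$ has no factor module $E_i^p$, so $\rho_Y(g) = 0$.
If $\vph_i^*(Y) = p$, write $Y = (\te_i^*)^pY'$.
The only submodule of $M$ with factor module $E_i^p$ is $K_i(M)$, so
Lemma~\ref{lem:one}(a) gives $\rho_Y(g) = \rho_{Y'}(f_{Z'}) = \delta_{Y,Z}$.
Thus we can take
\[
f_Z := g - \sum_{\vph_i^*(Y) > p} \rho_Y(g) f_Y. \qedhere
\]
\end{proof}

The conditional result \cite[Theorem~1.5]{GLS2} follows as well, with our $\cB$.
Let $\mathcal{M}(\Pi)$ be the quotient of $\wti{\mathcal M}(\Pi)$ by the ideal generated by
the Serre relations, and let $\n$ be the positive part of the Kac-Moody algebra.
Assume, as is done there, that the functions of weight $\br$ in this ideal have support
of dimension less than $h(\br)$. Then we have surjections
$$
U(\n)_\br \to \mathcal{M}(\Pi)_\br \xrightarrow{(\rho_Z)} \C^{\cB_\br}.
$$
The outer spaces have the same dimension by Theorem~\ref{thm:main}, so both maps are
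bijective.
Thus $U(\n) \cong \mathcal{M}(\Pi)$, the classes of the $f_Z$ form a basis, and every
function with support of dimension less than $h(\br)$ lies in the ideal.
Fei \cite{F} has shown that the assumption can fail, and that
$U(\n) \cong \mathcal{M}(\Pi)$ holds without it; see the account in \cite[Section~1]{Sh}.


\section{A counterexample in type $A_3$}\label{sec:example}

\subsection{Stably $E$-filtered modules}
Let $K$ have characteristic $0$, let $C$ be of type $A_3$ with middle vertex $2$, and let
$D = \diag(2,2,2)$. Put $H := K[t]/(t^2)$.
A $\Pi$-module consists of $H$-modules $M_1,M_2,M_3$ and $H$-linear maps
$a_j \colon M_j \to M_2$ and $b_j \colon M_2 \to M_j$ for $j = 1,3$, such that
$$
b_1a_1 = 0, \qquad b_3a_3 = 0, \qquad a_1b_1 + a_3b_3 = 0.
$$
Thus $\Pi = \Pi_0 \otimes H$, where $\Pi_0$ is the classical preprojective algebra of type
$A_3$, and $\Pi$ is selfinjective.
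The indecomposable projective modules $P_1$, $P_2$, $P_3$ have ranks $(1,1,1)$, $(1,2,1)$,
$(1,1,1)$, and $P_{4-k}$ is the injective envelope of $E_k$.
The modules $P_k$, $\Ker(P_k \to E_k)$ and $P_{4-k}/E_k$ are $E$-filtered, since each is of
the form $X \otimes H$ for a $\Pi_0$-module $X$.

Call $M$ \emph{stably $E$-filtered} if $M \oplus P$ is $E$-filtered for some projective $P$.
Let $\sim$ be the equivalence relation on locally free modules generated by isomorphisms
and by $N \sim M$ whenever there is an exact sequence
$$
0 \to N \to M \to E_k \to 0 \qquad \text{or} \qquad 0 \to E_k \to M \to N \to 0.
$$
This relation is compatible with direct sums.

\begin{Lem}\label{lem:stable}
If $M \sim 0$, then $M$ is stably $E$-filtered.
\end{Lem}

\begin{proof}
Consider the first sequence.
If $N$ is stably $E$-filtered, then so is $M$.
The converse follows from the exact sequence
$$
0 \to \Ker(P_k \to E_k) \to N \oplus P_k \to M \to 0,
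$$
whose middle term is the pullback of $M \to E_k \leftarrow P_k$.
The second sequence is dual.
So being stably $E$-filtered is invariant under $\sim$.
\end{proof}

\begin{Lem}\label{lem:move}
Each of the following substitutions turns a locally free module $M$ into a module
$M' \sim M$.
\begin{itemize}
\item[(a)]
Replace $M_{i,\out}$ by $M_{i,\out} + u\psi$, where $u \colon H \to \Ker M_{i,\inn}$ and
$\psi \colon M_i \to H$ are $H$-linear and $\psi M_{i,\inn} = 0$.
\item[(b)]
Replace $M_{i,\inn}$ by $M_{i,\inn} + \chi v$, where $\chi \colon H \to \Ker M_{i,\out}$ and
$v \colon \wti{M}_i \to H$ are $H$-linear and $vM_{i,\out} = 0$.
\end{itemize}
\end{Lem}

\begin{proof}
In the extension \eqref{eq:ext} of $M$ defined by $u$, the graph of $\psi$ in
$M_i \oplus H$ contains the image of the incoming map.
So it defines a submodule with factor module $E_i$, and this submodule is isomorphic to
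$M'$. Part (b) is dual.
\end{proof}

\subsection{Three equivalences}
For $\la,\mu \in K$ and $j \in \{1,3\}$ we define modules
\begin{align*}
L_j(\la) &\colon \quad M_j = M_2 = H, \quad M_{4-j} = 0, \quad a_j = t, \quad b_j = \la t, \\
T(\la,\mu) &\colon \quad M_1 = M_2 = M_3 = H, \quad a_1 = a_3 = t, \quad
b_1 = \la t, \quad b_3 = \mu t.
\end{align*}
The module $L_j(0)$ is $E$-filtered.
For $\la \ne 0$ the module $L_j(\la)$ has no submodule $E_k$, so it is not $E$-filtered.

\begin{Lem}\label{lem:three}
We have
\begin{itemize}
\item[(a)] $T(\la,\mu) \sim L_1(\la+\mu) \sim L_3(\la+\mu)$;
\item[(b)] $T(\la,\mu) \sim L_1(\la) \oplus L_3(\mu)$;
\item[(c)] $L_1(\la) \sim L_3(-\la)$ for $\la \ne 0$.
\end{itemize}
\end{Lem}

\begin{proof}
(a): Lemma~\ref{lem:move}(a) at the vertex $2$, with $u = \binom{1}{-1}$ and $\psi = \nu t$,
gives $T(\la,\mu) \sim T(\la+\nu,\mu-\nu)$ for all $\nu \in K$.
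Moreover, $T(\kappa,0)$ has a submodule $L_1(\kappa)$ with factor module $E_3$, and
$T(0,\kappa)$ has a submodule $L_3(\kappa)$ with factor module $E_1$.

(b): For a column $y$ and a row $z$ in $K^2$ let $X(y,z)$ be the module with
$M_1 = M_3 = H$, $M_2 = H^2$ and
$$
a_1 = t\tbinom{1}{0}, \qquad b_1 = \la t\,(1,0), \qquad a_3 = ty, \qquad b_3 = \mu tz.
$$
The relations hold because $t^2 = 0$.
Apply Lemma~\ref{lem:move} at the vertex $3$, with $\psi = t$ or $\chi = \pm\mu t$.
It allows us to add to $y$ any column killed by $z$, and to add to $z$ any row killing $y$.
Hence
\begin{align*}
T(\la,\mu) \oplus E_2 = X\bigl(\tbinom{1}{0},(1,0)\bigr)
&\sim X\bigl(\tbinom{1}{1},(1,0)\bigr) \sim X\bigl(\tbinom{1}{1},(0,1)\bigr) \\
&\sim X\bigl(\tbinom{0}{1},(0,1)\bigr) = L_1(\la) \oplus L_3(\mu).
\end{align*}

(c): Let $M_1 = M_3 = H$, let $M_2 = H^2$ with basis $e,f$, and put
$$
a_1 = \tbinom{t}{0}, \qquad b_1 = (\la t,1), \qquad a_3 = \tbinom{1}{0}, \qquad b_3 = (0,-t).
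$$
Then $b_1a_1 = b_3a_3 = 0$ and
$a_1b_1 = \left(\begin{smallmatrix} 0&t\\0&0 \end{smallmatrix}\right) = -a_3b_3$, so this is a
$\Pi$-module $M$. The chain of submodules
$$
(H,He,0) \subset (H,He,H) \subset M
$$
has factors $L_1(\la)$, $E_3$, $E_2$.
The vector $e' := e - \la tf$ satisfies $b_1e' = b_3e' = 0$ and $te' = te$.
So there is a second chain
$$
(0,He',0) \subset (H,He',0) \subset M,
$$
whose first two factors are $E_2$ and $E_1$.
In the last factor we have $e = \la tf$, so that $a_3 = \la t$ and $b_3 = -t$.
This factor is isomorphic to $L_3(-\la)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
By Lemma~\ref{lem:three},
\begin{align*}
L_1(2) \sim T(1,1) &\sim L_1(1) \oplus L_3(1) \sim L_1(1) \oplus L_1(1) \\
&\sim L_1(1) \oplus L_3(-1) \sim T(1,-1) \sim L_1(0) \sim 0.
\end{align*}
By Lemma~\ref{lem:stable}, $L_1(2) \oplus P$ is $E$-filtered for some projective $P$.
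Multiplying $b_1$ and $b_3$ by a common non-zero scalar is an automorphism of $\Pi$ which
fixes all $E_k$ and $P_k$ up to isomorphism. Therefore
$$
M_\la := L_1(\la) \oplus P
$$
is $E$-filtered for every $\la \ne 0$.
Let $\br$ be its rank, and let $Z := [\{ M_\la \mid \la \ne 0 \}]$.

An endomorphism of $L_1(\la)$ is a pair of elements of $H$ which agree modulo $t$. Thus
$$
\dim \End_\Pi(L_1(\la)) = 3 = q_{DC}(\alpha_1+\alpha_2) + 1.
$$
For every locally free $N$ of rank $\bs$ we have
$$
\dim \Hom_\Pi(P_k,N) + \dim \Hom_\Pi(N,P_k) = 2s_k + 2s_{4-k} = (\rk P_k,\bs).
$$
Applying this to $N = L_1(\la)$ and to $N = P$, we get
$\dim \End_\Pi(M_\la) = q_{DC}(\br)+1$.
So the orbit of $M_\la$ has dimension $h(\br)-1$.

The scalar $\la$ is an invariant of $L_1(\la)$, being the product of the coefficients of $t$
in $a_1$ and $b_1$. By the Krull-Schmidt theorem the $M_\la$ are pairwise non-isomorphic.
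Hence $\dim Z \ge h(\br)$.
By Theorem~\ref{thm:dim}, $Z \cap \Pi(\br)$ is a maximal component of $\Pi(\br)$.
It is not a crystal component, because $\fac_1(M_\la)$ has the direct summand $H/tH$.
By Theorems~\ref{thm:main} and \ref{thm:dim}, the crystal components are maximal, and their
number already equals the number of elements of weight $\br$ in $B(-\infty)$. \qed

\subsection{Remarks}\label{subsec:remarks}
The proof of \cite[Lemma~3.5(a)]{GLS2} uses that a submodule $U$ of an $E$-filtered module
$M$ is $E$-filtered whenever $M/U \cong E_k^r$. This is not true.
The extension of $T(0,0)$ behind Lemma~\ref{lem:three}(a) is $E$-filtered, and it contains
$T(1,-1)$ with factor module $E_2$. But $T(1,-1)$ has no submodule $E_k$.
(That $E$-filtered modules lack such closure properties is noted in \cite{Kl}.)
The proofs of \cite[Theorem~4.1 and Proposition~4.4]{GLS2} both rest on this lemma.

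For $K = \C$ the component $Z$ also shows that Theorem~\ref{thm:semican} does not extend to
all maximal components.
The value of $1_{E_{i_1}} * \cdots * 1_{E_{i_m}}$ at $M_\la$ is the Euler characteristic of a
variety of $E$-filtrations of $M_\la$.
Let $\C^*$ act on this variety by scaling the summand $L_1(\la)$.
A fixed point would induce an $E$-filtration of $L_1(\la)$, so there is none.
Hence $\rho_Z$ vanishes on all of $\wti{\mathcal M}(\Pi)$.


\end{document}
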